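\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A Short Proof of the Central Limit Theorem\\ for Coprime Pairs in Randomly Translated Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ji proved that the number of coprime pairs in a randomly translated disk of radius $r$ is asymptotically normal, with variance asymptotic to $\sigma^2r\log r$.
We give a short proof of this theorem, including the value of $\sigma^2$.
Normality follows from a single bound for cumulants, and the variance follows from an exact formula and van der Corput differencing.
\end{abstract}

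\section{Introduction}

A sifted set may or may not have Gaussian fluctuations in a random window.
For squarefree integers in short intervals, Hall~\cite{Hall} found the variance, and Gorodetsky--Mangerel--Rodgers~\cite{GMR} proved a normal limit.
For coprime pairs in squares, Sugita--Takanobu~\cite{ST} found limits that vary with the arithmetic of the side length.

Ji~\cite{Ji} recently showed that coprime pairs in disks do obey a central limit theorem.
That proof evaluates all moments of a truncated Fourier series, using a count of denominators modeled on Konyagin--Korolev~\cite{KK}.
Its variance calculation invokes the derivative estimate of Heath-Brown~\cite{HB}.
The purpose of this note is to give a simpler proof.

For $r>0$ and $\mathbf x\in\mathbb R^2$, the count in question is
\[
G(\mathbf x)=G(r;\mathbf x)
=\#\{\mathbf n\in\mathbb Z^2:\gcd(n_1,n_2)=1,\ |\mathbf x-\mathbf n|\le r\}.
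\tag*{(1.1)}
\]
The center $\mathbf x$ is drawn uniformly from a disk of radius $R$, and $R$ tends to infinity before $r$ does.

\begin{theorem}[Ji]\label{thm:clt}
Put
\[
\sigma^2=\frac{18}{\pi^6}
\Bigg(\sum_{\mathbf m\in\mathbb Z^2\setminus\{\mathbf0\}}|\mathbf m|^{-3}\Bigg)
\prod_p\left(1-\frac1{(p+1)^2}\right).
\tag*{(1.2)}
\]
For each real $\nu$, both limits below exist, and
\[
\lim_{r\to\infty}\lim_{R\to\infty}\frac1{\pi R^2}
\operatorname{meas}\left\{|\mathbf x|\le R:
\frac{G(r;\mathbf x)-6r^2/\pi}{\sqrt{\sigma^2r\log r}}\ge\nu\right\}
=\frac1{\sqrt{2\pi}}\int_\nu^\infty e^{-y^2/2}\,dy.
\tag*{(1.3)}
\]
\end{theorem}

As in~\cite{Ji}, we approximate $G$ by a periodic function and discard the frequencies with large numerators.
We then estimate cumulants instead of moments, so there is no main term to extract.
The denominators of a tuple of frequencies are split into their common factors.
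If the joint cumulant is nonzero, the largest factor belonging to exactly two denominators is determined by the other factors, up to boundedly many choices.
This makes the sum over all denominators converge.

Solving a zero-sum relation for a large common factor is an idea taken from~\cite{Ji}, where the counting method is credited to~\cite{KK}.
The splitting into ``relative greatest common divisors'' is classical; see~\cite{Els}.
So is the vanishing of cumulants when moments factor~\cite{LS}.
Cumulants have been applied to lattice counting by Bj\"orklund--Gorodnik~\cite{BG}, and to zero-sum relations in lacunary sums by Aistleitner--Kabluchko--Prochno~\cite{AKP}.
Our variance formula is the analogue of a familiar one for squarefree integers, which leads to the same Euler product; compare~\cite{Hall,GMR}.
Besides elementary Fourier analysis, we quote only the method of moments and the standard facts about the Bessel function $J_1$ stated in Section~2.

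We write $e(t)=\exp(2\pi it)$, $\mu$ for the M\"obius function, and $\operatorname{meas}$ for Lebesgue measure.
The letter $p$ is reserved for primes, and $\mathbf m$ for nonzero vectors in $\mathbb Z^2$.
Unless stated otherwise, an implied constant depends only on its subscripts.

\section{Notation and Propositions}

Whenever the limit exists, write
\[
\langle f\rangle=\lim_{R\to\infty}\frac1{\pi R^2}\int_{|\mathbf x|\le R}f(\mathbf x)\,d\mathbf x.
\tag*{(2.1)}
\]
Let $r\ge3$, $z\ge2$, and $Q=\prod_{p\le z}p$.
If $f$ is bounded, measurable and $Q\mathbb Z^2$-periodic, tiling the plane by period squares shows that $\langle f\rangle$ is its average over $\mathbb R^2/Q\mathbb Z^2$.
We regard such functions as random variables on this torus. Two examples are
\[
G_z(\mathbf x)=\#\{\mathbf n\in\mathbb Z^2:\gcd(n_1,n_2,Q)=1,\ |\mathbf x-\mathbf n|\le r\},
\qquad X_z=G_z-\langle G_z\rangle.
\tag*{(2.2)}
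\]
For $\xi\in Q^{-1}\mathbb Z^2$, let $A(\xi)=\langle G_z(\mathbf x)e(-\xi\cdot\mathbf x)\rangle$.
The \emph{denominator} of $\xi$ is the least $q\ge1$ with $q\xi\in\mathbb Z^2$; it divides $Q$.
For $M\ge2$, let
\[
X_{z,M}(\mathbf x)=\sum_{0<|\mathbf m|\le M}\ \sideset{}{^*}\sum_{q\mid Q}
A\!\left(\frac{\mathbf m}q\right)e\!\left(\frac{\mathbf m\cdot\mathbf x}q\right),
\tag*{(2.3)}
\]
where the star means that $q$ is the denominator of $\mathbf m/q$.
This is a real trigonometric polynomial of mean zero.

The joint cumulant $\kappa(U_1,\ldots,U_k)$ of bounded random variables is the coefficient of $t_1\cdots t_k$ in the power series $\log\langle\prod_j(1+t_jU_j)\rangle$.
Expanding the logarithm gives the usual formula
\[
\kappa(U_1,\ldots,U_k)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!
\prod_{B\in\mathcal P}\Big\langle\prod_{j\in B}U_j\Big\rangle,
\tag*{(2.4)}
\]
where $\mathcal P$ runs over the partitions of $[k]=\{1,\ldots,k\}$.
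In particular, $\kappa$ is multilinear. The $k$th cumulant of $U$ is $\kappa_k(U)=\kappa(U,\ldots,U)$.

The indicator of the disk $|\mathbf x|\le r$ has Fourier transform
$\Phi(\xi)=rJ_1(2\pi r|\xi|)/|\xi|$, with $\Phi(\mathbf0)=\pi r^2$.
Moreover, $J_1(u)\ll u$ for $u>0$, and
$J_1(u)=\sqrt{2/(\pi u)}\cos(u-3\pi/4)+O(u^{-3/2})$ for $u\ge1$; see~\cite[Chapter~IV]{SW}.
For $t,T>0$, put
\[
W(t)=2\pi^2tJ_1(2\pi t)^2,\qquad L(T)=\sum_{n\ge1}\frac{W(T/n)}n.
\]
Then, for all $\mathbf m$ and all $q\ge1$,
\[
\frac{\Phi(\mathbf m/q)^2}{q^4}=\frac r{2\pi^2|\mathbf m|^3}\cdot\frac{W(r|\mathbf m|/q)}q,
\tag*{(2.5)}
\]
and the estimates for $J_1$ give
\[
0\le W(t)\ll\min(1,t^3),\qquad
W(t)=1-\sin4\pi t+O(1/t),\qquad
L(T)\ll\log(2+T).
\tag*{(2.6)}
\]

\begin{proposition}\label{prop:periodic}
Fix $r\ge3$. For any $\varphi:\mathbb Z\to\mathbb R$, the mean $\langle\varphi(G)\rangle$ exists and equals $\lim_{z\to\infty}\langle\varphi(G_z)\rangle$.
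If $\xi\in Q^{-1}\mathbb Z^2$ has denominator $q$, then
\[
A(\xi)=\Phi(\xi)\,\frac{\mu(q)}{q^2}\prod_{p\mid Q/q}(1-p^{-2}).
\tag*{(2.7)}
\]
Consequently, $\langle G_z\rangle\to6r^2/\pi$ and $\langle X_z^2\rangle\to V(r):=\langle(G-6r^2/\pi)^2\rangle$ as $z\to\infty$.
\end{proposition}

\begin{proposition}\label{prop:cumulants}
Uniformly for $r\ge3$ and $z,M\ge2$,
\[
\langle(X_z-X_{z,M})^2\rangle\ll\frac{\log M}M\,r\log r,
\qquad
\kappa_k(X_{z,M})\ll_k(rM)^{k/2}\quad(k\ge3).
\tag*{(2.8)}
\]
\end{proposition}

\begin{proposition}\label{prop:variance}
We have $V(r)\sim\sigma^2r\log r$ as $r\to\infty$.
\end{proposition}

\section{Proof of Proposition 2.1}

\begin{proof}
Both $G$ and $G_z$ take integer values in $[0,(2r+1)^2]$.
They agree at $\mathbf x$ unless $\mathbf x$ lies within distance $r$ of a nonzero point of $p\mathbb Z^2$ for some $p>z$.
The number of such points of norm at most $R+r$ is $\ll\sum_{p>z}(R+r)^2/p^2\ll(R+r)^2/z$.
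Hence the upper and lower limits in (2.1) for $f=\varphi(G)$ are both $\langle\varphi(G_z)\rangle+O_{r,\varphi}(1/z)$.
The first assertion follows on letting $z\to\infty$.

By M\"obius inversion,
\[
G_z(\mathbf x)=\sum_{d\mid Q}\mu(d)\,\#\{\mathbf n\in d\mathbb Z^2:|\mathbf x-\mathbf n|\le r\}.
\tag*{(3.1)}
\]
The count indexed by $d$ has Fourier coefficient $d^{-2}\Phi(\xi)$ at $\xi$ if $q\mid d$, and $0$ otherwise.
Summing over $d$ gives (2.7).
Taking $\xi=\mathbf0$, we get $\langle G_z\rangle=\pi r^2\prod_{p\le z}(1-p^{-2})\to6r^2/\pi$.
The choice $\varphi(n)=(n-6r^2/\pi)^2$ then gives $\langle X_z^2\rangle\to V(r)$.
\end{proof}

\section{Proof of Proposition 2.2}

For $\xi_1,\ldots,\xi_k\in Q^{-1}\mathbb Z^2$, let $K(\xi_1,\ldots,\xi_k)$ be the joint cumulant of the characters $e(\xi_j\cdot\mathbf x)$.
By (2.4), $K\ll_k1$. For $B\subseteq[k]$, write $\xi_B=\sum_{j\in B}\xi_j$.

\begin{lemma}\label{lem:connected}
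Suppose that $K(\xi_1,\ldots,\xi_k)\ne0$. Then $\xi_{[k]}=\mathbf0$, and for every nonempty proper subset $I$ of $[k]$ there is a set $B\subseteq[k]$ with
\[
\xi_B=\mathbf0,\qquad\xi_{B\cap I}\ne\mathbf0.
\tag*{(4.1)}
\]
\end{lemma}

\begin{proof}
The mean of $e(\xi_B\cdot\mathbf x)$ is $1$ if $\xi_B=\mathbf0$, and $0$ otherwise.
A nonzero term in (2.4) therefore partitions $[k]$ into sets with sum zero, so $\xi_{[k]}=\mathbf0$.

If no $B$ satisfies (4.1), then $\xi_B=\mathbf0$ holds exactly when $\xi_{B\cap I}=\xi_{B\setminus I}=\mathbf0$.
The polynomial
\[
\Big\langle\prod_j\bigl(1+t_je(\xi_j\cdot\mathbf x)\bigr)\Big\rangle
=\sum_{B:\ \xi_B=\mathbf0}\ \prod_{j\in B}t_j
\]
is then a polynomial in $(t_j)_{j\in I}$ times a polynomial in $(t_j)_{j\notin I}$, each with constant term $1$.
Its logarithm has no term $t_1\cdots t_k$, so $K=0$.
\end{proof}

\begin{lemma}\label{lem:sum}
For $k\ge3$, uniformly in $Q$ and $\mathbf m_1,\ldots,\mathbf m_k$,
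\[
\sideset{}{^*}\sum_{q_1,\ldots,q_k\mid Q}
\frac{|K(\mathbf m_1/q_1,\ldots,\mathbf m_k/q_k)|}{\sqrt{q_1\cdots q_k}}\ll_k1,
\tag*{(4.2)}
\]
where each $q_j$ is required to be the denominator of $\xi_j=\mathbf m_j/q_j$.
\end{lemma}

\begin{proof}
Consider a tuple with $K\ne0$.
For nonempty $I\subseteq[k]$, let $d_I$ be the product of the primes $p$ for which $\{j:p\mid q_j\}=I$.
Since $q_j$ is squarefree, $q_j=\prod_{I\ni j}d_I$.
Since $\xi_j=-\sum_{i\ne j}\xi_i$, its denominator $q_j$ divides $\prod_{i\ne j}q_i$, and so $d_{\{j\}}=1$.
From now on, $I$ ranges over sets with $|I|\ge2$.

Among the two-element sets choose $I_0$ with $d_{I_0}$ largest, and put $\delta=k^{-2}$.
Then $d_{I_0}\ge\prod_{|I|=2}d_I^\delta$, while $|I|/2\ge1+\delta$ for $|I|\ge3$. Thus
\[
\frac1{\sqrt{q_1\cdots q_k}}=\prod_Id_I^{-|I|/2}\le\prod_{I\ne I_0}d_I^{-1-\delta}.
\tag*{(4.3)}
\]
As $k\ge3$, the set $I_0$ is proper. Lemma~\ref{lem:connected} supplies a set $B$ such that
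\[
\frac1{d_{I_0}}\sum_{j\in B\cap I_0}\frac{\mathbf m_j}{q_j/d_{I_0}}
+\sum_{j\in B\setminus I_0}\frac{\mathbf m_j}{q_j}=\mathbf0,
\tag*{(4.4)}
\]
with the first sum nonzero.
Both sums involve only the $d_I$ with $I\ne I_0$.
Hence $I_0$, $B$ and $(d_I)_{I\ne I_0}$ determine $d_{I_0}$, and with it the whole tuple.
Summing (4.3) over these data gives at most $k^2\,2^k\,\zeta(1+\delta)^{2^k}$.
Since $K\ll_k1$, this proves (4.2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cumulants}]
If $\mathbf m/q$ has denominator $q$, then (2.5)--(2.7) give
\[
A(\mathbf m/q)^2\le\frac r{|\mathbf m|^3}\cdot\frac{W(r|\mathbf m|/q)}q\ll\frac r{|\mathbf m|^3q}.
\tag*{(4.5)}
\]
By Parseval's identity, the first of these bounds, and (2.6),
\[
\langle(X_z-X_{z,M})^2\rangle
\le r\sum_{|\mathbf m|>M}\frac{L(r|\mathbf m|)}{|\mathbf m|^3}
\ll\frac{\log M}M\,r\log r.
\]
By multilinearity, the second bound, and Lemma~\ref{lem:sum},
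\[
\kappa_k(X_{z,M})\ll_kr^{k/2}\Bigg(\sum_{0<|\mathbf m|\le M}|\mathbf m|^{-3/2}\Bigg)^{k}\ll_k(rM)^{k/2}.
\qedhere
\]
\end{proof}

\section{Proof of Proposition 2.3}

\begin{lemma}\label{lem:L}
We have $L(T)\sim\log T$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Put $E_T(N)=N^{-1}\sum_{n\le N}e(2T/n)$, so that $|E_T(N)|\le1$.
By (2.6) and partial summation,
\[
L(T)=\sum_{n\le T}\frac{1-\sin(4\pi T/n)}n+O(1)
=\left(1-\operatorname{Im}\int_0^1E_T(T^\alpha)\,d\alpha\right)\log T+O(1).
\tag*{(5.1)}
\]
By bounded convergence, it suffices to show that $E_T(T^\alpha)\to0$ for almost every $\alpha\in(0,1)$.
So fix an integer $k\ge1$ and $\alpha$ with $1/(k+1)<\alpha<1/k$.
With $N=T^\alpha$ and $\lambda=T/N^{k+1}$, we have
\[
\lambda\to0,\qquad\lambda N\to\infty.
\tag*{(5.2)}
\]
Fix $\varepsilon\in(0,1)$, and for a real function $f$ on $(0,\infty)$ write $S(f)=N^{-1}\sum_{\varepsilon N<n\le N}e(f(n))$.
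As $\varepsilon$ is arbitrary, we need only prove that $S(f_0)\to0$ for $f_0(x)=2T/x$.

We use van der Corput's differencing argument. Let $\Delta_hf(x)=f(x+h)-f(x)$, and let $H$ be an integer with $2\le H\le N$.
Replacing $e(f(n))$ by $H^{-1}\sum_{h=1}^He(f(n+h))$ changes $S(f)$ by $O(H/N)$.
Applying the Cauchy--Schwarz inequality in $n$ and expanding the square, we obtain
\[
|S(f)|^2\le\frac1H+\max_{1\le h<H}|S(\Delta_hf)|+O(H/N)
\tag*{(5.3)}
\]
uniformly in $f$. Thus $S(f)\to0$ provided that $S(\Delta_hf)\to0$ for every fixed $h\ge1$.
After $k-1$ such steps, it remains to treat $f=\Delta_{h_1}\cdots\Delta_{h_{k-1}}f_0$ for fixed $h_1,\ldots,h_{k-1}\ge1$. Here
\[
f'(x)=2(-1)^kk!\,T\int_0^{h_1}\!\!\cdots\int_0^{h_{k-1}}
\frac{du_{k-1}\cdots du_1}{(x+u_1+\cdots+u_{k-1})^{k+1}},
\]
with no integration if $k=1$.
So $f'$ is monotone and $|f'|\asymp\lambda$ on $[\varepsilon N,N]$, where the constants now depend on $k$, $\varepsilon$ and the $h_i$.
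Comparing the sum with an integral, and then integrating by parts, gives
\[
S(f)=\frac1N\int_{\varepsilon N}^Ne(f(x))\,dx+O\!\left(\lambda+\frac1N\right)
\ll\frac1{\lambda N}+\lambda+\frac1N.
\]
This tends to zero by (5.2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
Square (2.7), write $(1-p^{-2})^2=p^{-4}+(1-2p^{-2})$, and multiply out. This gives
\[
A(\xi)^2=\Phi(\xi)^2\sum_{g:\ q\mid g\mid Q}\frac1{g^4}\prod_{p\mid Q/g}(1-2p^{-2}).
\]
The condition $q\mid g$ says that $\xi\in g^{-1}\mathbb Z^2$.
Hence Parseval's identity and (2.5) yield
\[
\langle X_z^2\rangle=\frac r{2\pi^2}\sum_{\mathbf m}\frac1{|\mathbf m|^3}
\sum_{g\mid Q}\frac{W(r|\mathbf m|/g)}g\prod_{p\mid Q/g}(1-2p^{-2}),
\tag*{(5.4)}
\]
with no coprimality condition between $\mathbf m$ and $g$.
The products lie in $[0,1]$, and $\sum_{\mathbf m}|\mathbf m|^{-3}L(r|\mathbf m|)<\infty$.
So we may let $z\to\infty$ termwise. The left side becomes $V(r)$, and the inner sum becomes
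\[
\sum_{g\ge1}w(g)\frac{W(r|\mathbf m|/g)}g,\qquad
w(g)=\mu(g)^2\prod_{p\nmid g}(1-2p^{-2}).
\]
For $s>1$,
\[
\sum_{g\ge1}\frac{w(g)}{g^s}=\prod_p(1-2p^{-2}+p^{-s})
=\zeta(s)\prod_p(1-2p^{-2}+2p^{-2-s}-p^{-2s}).
\tag*{(5.5)}
\]
The last product expands into a Dirichlet series $\sum_db(d)d^{-s}$ with
$\sum_d|b(d)|/d\le\prod_p(1+2p^{-3}+p^{-2})<\infty$.
Substituting $w(g)=\sum_{d\mid g}b(d)$, we reach the exact formula
\[
V(r)=\frac r{2\pi^2}\sum_{\mathbf m}\sum_{d\ge1}\frac{b(d)}{d\,|\mathbf m|^3}\,
L\!\left(\frac{r|\mathbf m|}d\right).
\tag*{(5.6)}
\]
The ratio $L(r|\mathbf m|/d)/\log r$ is $O(\log(2|\mathbf m|))$ by (2.6), and it tends to $1$ for fixed $\mathbf m$ and $d$ by Lemma~\ref{lem:L}.
By dominated convergence,
\[
\lim_{r\to\infty}\frac{V(r)}{r\log r}
=\frac1{2\pi^2}\Bigg(\sum_{\mathbf m}|\mathbf m|^{-3}\Bigg)\prod_p(1-3p^{-2}+2p^{-3}).
\tag*{(5.7)}
\]
This equals $\sigma^2$, because $1-3p^{-2}+2p^{-3}=(1-p^{-2})^2\bigl(1-(p+1)^{-2}\bigr)$ and $\prod_p(1-p^{-2})^2=36/\pi^4$.
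\end{proof}

\section{Proof of the Central Limit Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Fix $\nu$. Put $s_r=\sqrt{\sigma^2r\log r}$, and let $\varphi_r$ be the indicator of $[6r^2/\pi+\nu s_r,\infty)$.
By Proposition~\ref{prop:periodic}, the inner limit in (1.3) exists and equals $\langle\varphi_r(G)\rangle$.
By the same proposition, we can choose $z=z(r)$ so large that
\[
\bigl|\langle\varphi_r(G_z)\rangle-\langle\varphi_r(G)\rangle\bigr|
+\bigl|\langle G_z\rangle-6r^2/\pi\bigr|
+\bigl|\langle X_z^2\rangle-V(r)\bigr|\le\frac1r.
\tag*{(6.1)}
\]
For large $r$, take $M=\sqrt{\log r}$ and $Z_r=X_{z,M}/s_r$.
Propositions~\ref{prop:cumulants} and~\ref{prop:variance} give
\[
\langle Z_r\rangle=0,\qquad\langle Z_r^2\rangle\to1,\qquad
\kappa_k(Z_r)\ll_k(\log r)^{-k/4}\to0\quad(k\ge3).
\tag*{(6.2)}
\]
Thus the cumulants of $Z_r$ tend to those of $\mathcal N(0,1)$.
So do the moments, which are fixed polynomials in the cumulants.
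By the method of moments~\cite[Theorem~30.2]{Bil}, $Z_r$ converges in distribution to $\mathcal N(0,1)$.

By (2.8) and (6.1), the difference $(G_z-6r^2/\pi)/s_r-Z_r$ tends to zero in mean square.
Hence $(G_z-6r^2/\pi)/s_r$ has the same limit law.
This law has no atom at $\nu$, so
\[
\langle\varphi_r(G_z)\rangle\longrightarrow\frac1{\sqrt{2\pi}}\int_\nu^\infty e^{-y^2/2}\,dy.
\]
Together with (6.1), this is (1.3).
\end{proof}

\section{Comparison with the Original Proof}

The argument is shorter than that of~\cite{Ji} in three places.

First, the bounds (2.8) are uniform in $z$.
For each $r$ we can therefore stay on one torus and work with a finite trigonometric sum.
No Fej\'er means are needed, and $G$ itself is never expanded in a Fourier series.

Second, Lemmas~\ref{lem:connected} and~\ref{lem:sum} treat all tuples of frequencies alike.
They replace the two-case count of squarefull products, the removal of opposite pairs, and the correction for tuples with several pairings in~\cite[Section~4]{Ji}.

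Third, the arithmetic weight in (5.4) does not depend on $\mathbf m$, so a single Euler product gives $\sigma^2$.
The integral in (5.1) calls only for qualitative cancellation at almost every scale.
Plain differencing provides this, and it replaces Heath-Brown's estimate, which rests on Vinogradov's mean value theorem.

\section{Statement on the Use of AI}

This note, including its proofs, was written by Claude, an AI system. It has not been refereed.

\begin{thebibliography}{99}

\bibitem{AKP}
C.~Aistleitner, Z.~Kabluchko and J.~Prochno,
\emph{Arithmetic sensitivity of cumulant growth in lacunary sums: transcendental versus algebraic ratio limits},
arXiv:2512.15501.

\bibitem{Bil}
P.~Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, 1995.

\bibitem{BG}
M.~Bj\"orklund and A.~Gorodnik,
\emph{Central limit theorems for Diophantine approximants}, arXiv:1804.06084.

\bibitem{Els}
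C.~Elsholtz, \emph{Sums of $k$ unit fractions},
Trans. Amer. Math. Soc. \textbf{353} (2001), 3209--3227.

\bibitem{GMR}
O.~Gorodetsky, A.~P.~Mangerel and B.~Rodgers,
\emph{Squarefrees are Gaussian in short intervals}, arXiv:2112.12234.

\bibitem{Hall}
R.~R.~Hall, \emph{Squarefree numbers on short intervals},
Mathematika \textbf{29} (1982), 7--17.

\bibitem{HB}
D.~R.~Heath-Brown,
\emph{A new $k$th derivative estimate for exponential sums via Vinogradov's mean value},
Proc. Steklov Inst. Math. \textbf{296} (2017), 88--103.

\bibitem{Ji}
X.~H.~Ji,
\emph{A central limit theorem for coprime pair counts in randomly translated disks},
arXiv:2609.14224.

\bibitem{KK}
S.~V.~Konyagin and M.~A.~Korolev,
\emph{On a symmetric Diophantine equation with reciprocals},
Proc. Steklov Inst. Math. \textbf{294} (2016), 67--77.

\bibitem{LS}
V.~P.~Leonov and A.~N.~Shiryaev,
\emph{On a method of calculation of semi-invariants},
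Theory Probab. Appl. \textbf{4} (1959), 319--329.

\bibitem{SW}
E.~M.~Stein and G.~Weiss,
\emph{Introduction to Fourier Analysis on Euclidean Spaces},
Princeton University Press, 1971.

\bibitem{ST}
H.~Sugita and S.~Takanobu,
\emph{The probability of two integers to be co-prime, revisited---on the behavior of CLT-scaling limit},
Osaka J. Math. \textbf{40} (2003), 945--976.

\end{thebibliography}

\end{document}
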